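\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\lapl}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Avg}{\textsc{Averaging}}
\newcommand{\Jump}{\textsc{Jump-Labeling}}
\newcommand{\Sign}{\textsc{Sign-Labeling}}

\title{Look just before you meet:\\
A short proof of opportunistic community detection}
\author{Claude}
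\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let every node of a graph start with a random sign, and let the endpoints of
one random edge per round average their values. Becchetti, Clementi,
Manurangsi, Natale, Pasquale, Raghavendra and Trevisan proved that, on a
regular graph with two communities, most nodes can recover their community
from their own values, with no global clock. We give a short, self-contained
proof of their theorem, for the same protocol and on the whole range of
parameters, with smaller error terms.

The proof consists of two lemmas. The first bounds the distance of the state
from the community signal, using that the rescaled signal is a martingale.
The second transfers this bound from global time to local clocks: the value
that a node holds after one meeting is the value it brings to the next, and
meetings do not depend on the past. The same lemmas give the guarantee for
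the sparse-cut protocol of Becchetti et al., under a weaker hypothesis.
\end{abstract}

\section{Introduction}

Each of the $n$ nodes of a graph $G$ holds a real number, initially a random
sign. In every round a uniformly random edge is activated, and each endpoint
moves its number a fraction $\delta$ of the way toward the other's. Nodes have
no names, and the only time a node can measure is the number of its own
activations.

Suppose that $G$ is regular and is made of two communities. In expectation,
the values first flatten inside each community, and then approach the global
average, one community from above and the other from below. Becchetti et
al.~\cite{BCM} turned this picture into two protocols. In \Jump, a node reads
its value twice and outputs the sign of the difference. In \Sign, which is
meant for sparse cuts, it outputs the sign of a single reading. An analysis of
either protocol has to answer two questions.

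\begin{enumerate}
\item \emph{Why is the actual state close to its expectation in a given round?}
\item \emph{Why is it still close in the random round in which a node reads
its value, although that round is correlated with the state?}
\end{enumerate}

In~\cite{BCM} each question is answered twice, for sparse and for dense cuts,
and the answers fill three appendices. Here each is answered once.

\subsection{Our results}

Let $\lambda_2<\lambda_3$ be the second and third smallest eigenvalues of the
normalized Laplacian, and put $g=\lambda_3-\lambda_2$ and
$\rho=\delta\lambda_2/(2g)$. Numbered statements of~\cite{BCM} are quoted from
the full version.

\medskip\noindent\textbf{Second moment analysis.}
We divide the centered state by the expected decay of the community signal.
The signal becomes a martingale, so its second moment can only increase. This
monotonicity solves the recursion for the second moments in three lines,
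whatever the size of the cut (Lemma~\ref{lem:moment}).

\medskip\noindent\textbf{Desynchronization.}
We attach each reading to the last round \emph{before the node's next
activation}. A given round is of this kind with probability $2/n$,
independently of the state in that round. Hence the error seen by the nodes is
bounded by a sum of errors at deterministic times (Lemma~\ref{lem:clock}).

\medskip\noindent\textbf{Distributed community detection.}
The main theorem of~\cite{BCM}, Theorem~5.3 there, states that for every
$\delta<0.8g$ the protocol \Jump\ labels all but a fraction
$\rho^{1/8}+(\log n)^{-1/4}$ of the nodes correctly, with a failure
probability of the same order. The two lemmas give this with
$(\rho+1/n)^{1/4}$ in both places, within the same time bound
(Theorem~\ref{thm:jump} and Corollary~\ref{cor:jump}).

They also give the two concentration theorems of~\cite{BCM} (our
Theorems~\ref{thm:conc} and~\ref{thm:sparse}) and the theorem on \Sign, with
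one factor $\log n$ removed from its hypothesis (Theorem~\ref{thm:sign}).
Finally, we obtain weak reconstruction with high probability
(Theorem~\ref{thm:whp}); this is the only place where we change a protocol.
We do not revisit the first moment analysis of almost-regular graphs
in~\cite{BCM}, on which none of these results depends.

\subsection{Comparison to previous work}

The protocols and the splitting of the state along the first two eigenvectors
come from~\cite{BCM}. So do, up to scaling and constants, the one-round
inequalities \eqref{eq:a} and \eqref{eq:z}, which we derive again. The idea of
bounding earlier second moments of the signal by the current one appears in
their sparse-cut analysis, at a cost that grows exponentially with time. After
rescaling it costs nothing, and it replaces the diagonalization of the
recursion and the eigenvalue estimates that they use for dense cuts.

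The larger saving concerns the clocks. For dense cuts, \cite{BCM} introduces
``uniform'' nodes, shows that most gaps between their activations are long,
and converts global into local time along each edge sequence. For sparse cuts,
it follows a set of ``non-ephemeral'' nodes that stay accurate through a whole
window. Lemma~\ref{lem:clock} replaces both arguments. The identity behind it
is the discrete form of a classical principle of queueing theory, that Poisson
arrivals see time averages~\cite{Wol}.

We know of no other proof of the guarantees in~\cite{BCM}. Mallmann-Trenn,
Musco and Musco~\cite{MMM} handle non-regular graphs with a different
protocol, based on Oja's algorithm. They build on existing convergence bounds
for that algorithm and assume that nodes can end a phase simultaneously. Xing
and Johansson~\cite{XJ} bound second moments of gossip on a weighted complete
graph with two blocks, at fixed global times. Synchronous averaging is
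analyzed in~\cite{BCN,BCPR}. The formula for the loss of squared norm in one
round is standard~\cite{BGPS,AL}. In Section~\ref{sec:whp} we borrow a device
from gossip-based counting, where the averaging starts from a single leader
and is tagged with its identifier~\cite{JMB}.

\subsection{Roadmap of the paper}

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:lemmas}
proves the two lemmas. Sections~\ref{sec:dense} and~\ref{sec:sparse} apply
them to dense and to sparse cuts. The appendix lists three standard facts. The
proof of the main theorem is Section~\ref{sec:lemmas} together with
Section~\ref{sec:jump}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ exceeds a suitable absolute constant and logarithms are
natural. The constants in $\bigO(\cdot)$ are absolute unless a subscript says
otherwise, ``w.h.p.'' means with probability $1-\bigO(1/n)$, and $\sgn(0)=1$.

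\begin{definition}[Clustered regular graphs]
A $d$-regular graph on $V=V_1\cup V_2$, with $|V_1|=|V_2|=n/2$, is
$(n,d,b)$-clustered if every node has exactly $b$ neighbors in the other part,
where $1\le b<d/2$.
\end{definition}

Fix such a graph $G$, with adjacency matrix $A$. Let
$0=\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\lapl=I-A/d$. The
vector $\chi$ that equals $1$ on $V_1$ and $-1$ on $V_2$ is an eigenvector
with eigenvalue $2b/d$. As in~\cite{BCM}, we assume
$\lambda_3>\lambda_2=2b/d$. Then $2/n\le\lambda_2<1$, and
$\lambda_3\le n/(n-2)\le 9/8$ because $\lapl$ has trace $n$.

\begin{definition}[Weak reconstruction]
A labeling $h:V\to\{\pm1\}$ is a $\xi$-weak reconstruction if there are sets
$W_i\subseteq V_i$ with $|W_i|\ge(1-\xi)n/2$ and
$h(W_1)\cap h(W_2)=\emptyset$.
\end{definition}

\begin{definition}[Community-sensitive labeling]
Let $c_1<c_2$. An assignment of binary strings of length $\ell$ to the nodes
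is $(\xi,c_1,c_2)$-community-sensitive if, after discarding at most $\xi n$
nodes, Hamming distances are at most $c_1\ell$ within each $V_i$ and at least
$c_2\ell$ between $V_1$ and $V_2$.
\end{definition}

The edges activated in rounds $1,2,\dots$ are independent and uniform, so in
each round a given node is active with probability $2/n$.

\begin{framed}
\noindent$\Avg(\delta)$
\begin{description}
\item[Initialization:] Every node $u$ draws $x_u\in\{\pm1\}$ uniformly and
independently.
\item[Update:] When $\{u,v\}$ is activated, $(x_u,x_v)$ becomes
$\big((1-\delta)x_u+\delta x_v,\ (1-\delta)x_v+\delta x_u\big)$.
\end{description}
\end{framed}

\noindent
A node may postpone its draw until its first activation; this changes nothing.
We always assume
\begin{equation}\label{eq:hyp}
0<\delta\le 0.9\,g/\lambda_3, \qquad\text{where } g=\lambda_3-\lambda_2 .
\end{equation}
Since $\lambda_3\le9/8$, this includes the range $\delta<0.8g$ of~\cite{BCM}.
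Define
\[
\rho=\frac{\delta\lambda_2}{2g}=\frac{\delta b}{dg},\qquad
\theta=1-\frac{2\delta\lambda_2}{n},\qquad
\gamma=\frac{4\delta(g-\delta\lambda_3)}{n},\qquad
\eta=\frac{8\delta^2\lambda_2}{n}.
\]
The signal decays by the factor $\theta$ per round. We will see that the noise
decays faster, at the additional rate $\gamma$, and that the signal feeds the
noise at rate at most $\eta$. From \eqref{eq:hyp} we get $\delta\le0.9$ and
$g-\delta\lambda_3\ge g/10$, and so
\begin{equation}\label{eq:params}
\rho\le\tfrac12,\qquad \tfrac12\le\theta^2\le1,\qquad
\frac{0.4\,\delta g}{n}\le\gamma<1,\qquad
\kappa:=\frac\eta\gamma\le40\rho\le20 .
\end{equation}

Let $\bx^{(t)}$ be the state after $t$ rounds and $\bar x$ the average of its
entries, which never changes. With $f=\chi/\sqrt n$, write
\[
\bx^{(t)}=\bar x\bone+\theta^tw_t,\qquad w_t=a_tf+z_t,\qquad z_t\perp\bone,f .
\]
The \emph{error} at time $t$ is $r_t=w_t-a_0f$. Thus
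\begin{equation}\label{eq:state}
x_u^{(t)}=\bar x+\theta^t\Big(\frac{a_0\chi_u}{\sqrt n}+r_t(u)\Big),
\qquad \|r_t\|^2=(a_t-a_0)^2+\|z_t\|^2 .
\end{equation}
For random initial signs, $a_0$ is a sum of $n$ independent signs divided by
$\sqrt n$, so $\E a_0^2=1$.

\section{Second Moment Analysis and Desynchronization}\label{sec:lemmas}

\subsection{The error at a fixed round}

\begin{lemma}[Second moment]\label{lem:moment}
Start the process from any fixed vector with $\|\bx^{(0)}\|^2\le n$. For all
$t\le n/\eta$,
\[
\E(a_t-a_0)^2=\bigO\big(\rho+a_0^2\,\eta t/n\big),\qquad
\E\|z_t\|^2\le ne^{-\gamma t}+\bigO\big(\rho(a_0^2+\rho)\big).
\]
In particular,
$\E\|r_t\|^2\le ne^{-\gamma t}+\bigO\big((1+a_0^2)(\rho+\eta t/n)\big)$.
\end{lemma}

\begin{proof}
\emph{One round.} Condition on the current vector $w=af+z$, and let primes
denote the next round. If $\{u,v\}$ is the active edge and $\be=\be_u-\be_v$
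is the difference of the two basis vectors, then
\[
\theta w'=w-\delta\langle\be,w\rangle\be,\qquad
\E[\be\be^{\top}]=\frac2n\lapl .
\]
Hence $\theta\,\E a'=a-\frac{2\delta}{n}f^\top\lapl w=\theta a$, that is,
$a_t$ is a martingale. The quantity $\langle\be,f\rangle^2$ is $4/n$ on the
cut and $0$ elsewhere, and each node lies on $b$ edges of the cut. So
\[
\theta^2\operatorname{Var}(a')
\le\delta^2\,\E\big[\langle\be,f\rangle^2\langle\be,w\rangle^2\big]
=\frac{8\delta^2}{n^2d}\sum_{\{u,v\}\text{ in the cut}}\big(w(u)-w(v)\big)^2
\le\frac{16\delta^2b}{n^2d}\|w\|^2=\frac\eta n\|w\|^2,
\]
and therefore
\begin{equation}\label{eq:a}
a^2\le\E a'^2\le a^2+\frac{2\eta}{n}\big(a^2+\|z\|^2\big).
\end{equation}
Next, $\|\be\|^2=2$ and $w^\top\lapl w\ge\lambda_2a^2+\lambda_3\|z\|^2$. Since
$1-4\delta\lambda_2/n\le\theta^2$, we get
\[
\theta^2\,\E\|w'\|^2=\|w\|^2-\frac{4\delta(1-\delta)}{n}\,w^\top\lapl w
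\le\Big(\theta^2+\frac\eta2\Big)a^2+(\theta^2-\gamma)\|z\|^2 .
\]
Dividing by $\theta^2\in[\frac12,1]$ and subtracting $\E a'^2\ge a^2$ gives
\begin{equation}\label{eq:z}
\E\|z'\|^2\le(1-\gamma)\|z\|^2+\eta a^2 .
\end{equation}

\emph{Many rounds.} Let $Y_t=\E a_t^2$ and $Z_t=\E\|z_t\|^2$. By \eqref{eq:a},
$Y_t$ is nondecreasing. So \eqref{eq:z} and $Z_0\le n$ give
\begin{equation}\label{eq:Z}
Z_t\le n(1-\gamma)^t+\kappa Y_t .
\end{equation}
Substituting in \eqref{eq:a}, we find
$Y_{t+1}\le(1+q)Y_t+2\eta(1-\gamma)^t$ with $q=2(1+\kappa)\eta/n$. Hence
\[
Y_t\le e^{qt}(a_0^2+2\kappa).
\]
For $t\le n/\eta$ we have $e^{qt}=1+\bigO(\eta t/n)=\bigO(1)$, and
$\kappa=\bigO(\rho)$ by \eqref{eq:params}. The first claim follows because
$\E(a_t-a_0)^2=Y_t-a_0^2$, and the second follows from \eqref{eq:Z}.
\end{proof}

\subsection{The error seen by the nodes}

For a node $u$ and $j\ge0$, let $t_u(j)$ be the round that precedes the
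$(j+1)$-th activation of $u$. A value changes only when its owner is active,
so \emph{the value of $u$ right after its $j$-th activation is
$x_u^{(t_u(j))}$}. Let $J_k$ be the set of integers in $[nk/4,\,2nk)$.

\begin{lemma}[Desynchronization]\label{lem:clock}
Let $k\ge1$ be an integer, and let $\bx^{(0)}$ be fixed, or random and
independent of the edges.
\begin{enumerate}
\item[(i)] For each $u$, with probability at least $1-2e^{-k/6}$, all the
rounds $t_u(k),\dots,t_u(2k)$ lie in $J_k$.
\item[(ii)] Let $I$ be a nonempty finite set of positive integers. Let each
$\tau_u$ be uniform in $I$ and independent of the process, and put
$s_u=t_u(\tau_u)$. Then
\[
\sum_{u\in V}\E\big[r_{s_u}(u)^2\,\ind\{s_u\in J_k\}\big]
\le\frac{4k}{|I|}\,\max_{t\in J_k}\E\|r_t\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t_u(k)<nk/4$, then $u$ is active at least $k+1$ times in the first
$\lceil nk/4\rceil$ rounds, against a mean of at most $(k+1)/2$. If
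$t_u(2k)\ge2nk$, then $u$ is active at most $2k$ times in the first $2nk$
rounds, against a mean of $4k$. By the Chernoff bound
(Fact~\ref{fact:chernoff}), each event has probability at most $e^{-k/6}$.

(ii) The rounds $t_u(0)<t_u(1)<\cdots$ are exactly those $t$ for which $u$ is
active in round $t+1$. This event has probability $2/n$ and is independent of
$r_t$. Averaging over $\tau_u$,
\[
\E\big[r_{s_u}(u)^2\,\ind\{s_u\in J_k\}\big]
\le\frac1{|I|}\sum_{t\in J_k}
\E\big[r_t(u)^2\,\ind\{u\text{ is active in round }t+1\}\big]
=\frac{2}{n|I|}\sum_{t\in J_k}\E\,r_t(u)^2 .
\]
Now sum over $u$ and use $|J_k|\le2nk$.
\end{proof}

\section{Regular Graphs with a Dense Cut}\label{sec:dense}

This section puts no restriction on $\lambda_2$ beyond $\lambda_2<\lambda_3$.

\subsection{The \Jump\ protocol}\label{sec:jump}

\begin{framed}
\noindent$\Jump(\delta,I,I')$, for a node $u$
\begin{description}
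\item[Initialization:] Draw $\tau_u\in I$ and $\tau'_u\in I'$ uniformly and
independently.
\item[Update:] Run $\Avg(\delta)$.
\item[Labeling:] After the $\tau_u$-th activation, store $x_u^{\rm s}=x_u$.
After the $\tau'_u$-th activation, output $\sgn(x_u^{\rm s}-x_u)$.
\end{description}
\end{framed}

\begin{theorem}[Weak reconstruction]\label{thm:jump}
Let $\delta$ satisfy \eqref{eq:hyp}, and set $\sigma=\rho+1/n$ and
\[
k=\Big\lceil\frac{20\log n}{\delta g}+\frac{4}{\delta\lambda_2}\Big\rceil,
\qquad I=\{k,\dots,2k\},\qquad I'=\{9k,\dots,18k\}.
\]
For every $\xi\in(0,1]$, with probability
$1-\bigO\big((\sigma/\xi)^{1/3}\big)$, the protocol $\Jump(\delta,I,I')$
labels every node within $18nk$ rounds, and the labels form a $\xi$-weak
reconstruction.
\end{theorem}

Take $\xi=\sigma^{1/4}$ and note that
$\sigma^{1/4}\le\rho^{1/8}+(\log n)^{-1/4}$. This gives the main theorem
of~\cite{BCM}.

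\begin{cor}[{\cite[Theorem~5.3]{BCM}}]\label{cor:jump}
For every $0<\delta<0.8g$ there are intervals $I,I'$ such that, with
probability $1-\bigO\big(\rho^{1/8}+(\log n)^{-1/4}\big)$, the protocol \Jump\
labels every node within
$\bigO\big(\frac{n}{\delta g}\log\frac n\delta+\frac{nd}{b\delta}\big)$ rounds
and produces a $\big(\rho^{1/8}+(\log n)^{-1/4}\big)$-weak reconstruction. Its
convergence time is $\Omega\big(n(\log n+d/b)\big)$.
\end{cor}

The last assertion holds because each node needs at least $9k$ activations and
each round supplies two.

\subsubsection*{Proof of Theorem~\ref{thm:jump}}

The label of $u$ is the sign of $x_u^{(s_u)}-x_u^{(s'_u)}$, where
$s_u=t_u(\tau_u)$ and $s'_u=t_u(\tau'_u)$. In the first three steps,
$\bx^{(0)}$ is any fixed vector with $\|\bx^{(0)}\|^2\le n$.

\medskip\noindent\emph{1. The readings are far apart.}
Let $\cG$ be the event that $s_u\in J_k$ and $s'_u\in J_{9k}$ for all $u$.
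Since $\delta g<1.1$, we have $k\ge18\log n$, and Lemma~\ref{lem:clock}(i)
gives $\P(\cG)\ge1-4/n^2$. On $\cG$, every node is labeled within $18nk$
rounds. Moreover, both $s_u$ and $s'_u-s_u$ are at least
$nk/4\ge n/(\delta\lambda_2)$, so
\begin{equation}\label{eq:apart}
\theta^{s_u}\le e^{-2}\qquad\text{and}\qquad\theta^{s'_u-s_u}\le e^{-2}<\tfrac13 .
\end{equation}

\noindent\emph{2. Good nodes are labeled correctly.}
Call $u$ \emph{good} if $|r_{s_u}(u)|$ and $|r_{s'_u}(u)|$ are both less than
$|a_0|/(2\sqrt n)$. On $\cG$, by \eqref{eq:state} and \eqref{eq:apart}, a good
node satisfies
\[
\sgn(a_0)\chi_u\big(x_u^{(s_u)}-x_u^{(s'_u)}\big)
\ge\frac{|a_0|}{\sqrt n}\Big(\frac12\theta^{s_u}-\frac32\theta^{s'_u}\Big)>0 .
\]
So its label is $\sgn(a_0)\chi_u$.

\medskip\noindent\emph{3. Few nodes are not good.}
For $t\in J_k\cup J_{9k}$ we have $\gamma t\ge0.1\,\delta gk\ge2\log n$, and
\[
\frac{\eta t}{n}\le18\eta k=\bigO\Big(\frac{\rho\log n+1}{n}\Big),
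\]
which is both $\bigO(\sigma)$ and at most $1$. Lemma~\ref{lem:moment} thus
gives $\E\|r_t\|^2=\bigO\big((1+a_0^2)\sigma\big)$ for all these $t$. The
number $B$ of nodes that are not good satisfies
$a_0^2B\le4n\sum_u\big(r_{s_u}(u)^2+r_{s'_u}(u)^2\big)$. Apply
Lemma~\ref{lem:clock}(ii) to $(k,I)$ and to $(9k,I')$. In both cases the
factor in front of the maximum is at most $4$, so
\begin{equation}\label{eq:B}
\E\big[a_0^2B\,\ind_{\cG}\big]=\bigO\big((1+a_0^2)\,\sigma n\big).
\end{equation}

\noindent\emph{4. The random start.}
Averaging \eqref{eq:B} over the initial signs gives
$\E[a_0^2B\,\ind_\cG]=\bigO(\sigma n)$. By Step~2, the protocol succeeds if
$\cG$ holds and $B\le\xi n/2$. For any $\alpha>0$, Fact~\ref{fact:small} and
Markov's inequality bound the probability of failure by
\[
\P(\cG^c)+\P(|a_0|\le\alpha)+\P\big(a_0^2B\,\ind_\cG>\alpha^2\xi n/2\big)
\le\frac4{n^2}+\alpha+\frac1{\sqrt n}+\bigO\Big(\frac{\sigma}{\alpha^2\xi}\Big).
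\]
Choose $\alpha=(\sigma/\xi)^{1/3}$, which is at least $n^{-1/3}$. \qed

\subsection{Concentration at a fixed round}

Let $\by^{(t)}=\theta^ta_tf$ and $\bz^{(t)}=\theta^tz_t$ be the signal and the
noise before rescaling.

\begin{theorem}\label{thm:conc}
Let $\delta$ satisfy \eqref{eq:hyp} and let
$t\ge\frac{10n}{\delta g}\log\frac n\delta$. Then
\[
\P\big(\|\bz^{(t)}\|^2\le\sqrt\rho\,\|\by^{(t)}\|^2\big)
\ge1-\bigO\big(\rho^{1/3}+n^{-1/2}+\eta t/n\big).
\]
\end{theorem}

If $t\le Cn^2\rho^{-2/3}/(\delta g)$, then $\eta t/n\le16C\rho^{1/3}$. So this
contains \cite[Theorem~5.1]{BCM}.

\begin{proof}
We may assume $\eta t\le n$. Since $\gamma t\ge4\log(n/\delta)$ and
$\rho\ge\delta/(2n)$, we have $ne^{-\gamma t}\le\rho^2$. By
Fact~\ref{fact:small}, $|a_0|>\rho^{1/3}$ except with probability
$\rho^{1/3}+n^{-1/2}$. Fix such a start. Lemma~\ref{lem:moment} and Markov's
inequality give
\[
\P\big(|a_t-a_0|>|a_0|/2\big)=\bigO(\rho^{1/3}+\eta t/n),\qquad
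\P\big(\|z_t\|^2>\sqrt\rho\,a_0^2/4\big)=\bigO(\sqrt\rho).
\]
Outside these two events, $\|z_t\|^2\le\sqrt\rho\,a_t^2$.
\end{proof}

\subsection{Reconstruction with high probability}\label{sec:whp}

To \emph{run $\ell$ copies} of a protocol means that, in each round, the two
active nodes pick a common uniform index in $\{1,\dots,\ell\}$ and advance
only that copy. Corollary~5.5 of~\cite{BCM} amplifies the success probability
by a majority vote over copies of \Jump. The vote needs the copies to agree on
which community is called $+1$. With random initial signs they do not, since
negating the start negates every difference $x_u^{\rm s}-x_u$. We obtain the
stated bounds by giving all copies the same start.

\begin{theorem}\label{thm:whp}
For every constant $\eps\in(0,1)$ and $n$ large in terms of $\eps$, there is a
protocol that w.h.p.\ produces an $\eps$-weak reconstruction within
$\bigO_{\eps,g}\big(n\log n\,(\log n+1/\lambda_2)\big)$ rounds and with
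$\bigO_{\eps,g}\big(\log n\,(\log n+1/\lambda_2)\big)$ activations per node.
\end{theorem}

\begin{proof}
Every node draws an identifier from $\{1,\dots,n^3\}$. These are distinct
w.h.p.; fix them, and let $v$ own the largest. Run
$\ell=\lceil24\eps^{-1}\log n\rceil$ copies of \Jump\ as in
Theorem~\ref{thm:jump}, with $\delta=c\eps g$ for a small absolute constant
$c$, and with two changes. In each copy, a node starts with the value
$\sqrt n$ and with its identifier as a \emph{tag}. When two different tags
meet, the node with the smaller one adopts the larger and resets its value to
$0$ before averaging. Each node finally outputs the majority of its $\ell$
labels.

In a given copy, define the \emph{virtual} value of a node as its actual value
if it carries the tag of $v$, and as $0$ otherwise. The virtual values follow
$\Avg(\delta)$ from $\bx^{(0)}=\sqrt n\,\be_v$, for which $\bar x=1/\sqrt n$
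and $a_0=\chi_v$. Steps 1--3 of Section~\ref{sec:jump} apply to them. On
$\cG$, by \eqref{eq:state} and \eqref{eq:apart}, both virtual readings of a
good node $u$ are at least $(1-\frac32e^{-2})/\sqrt n>0$. So they equal its
actual readings, and its label is $\chi_v\chi_u$. By \eqref{eq:B}, the
expected fraction of nodes with a different label is
$\bigO(\sigma)+4/n^2\le\eps/8$.

The copies are independent (Fact~\ref{fact:copies}). By
Fact~\ref{fact:chernoff}, these fractions add up to at most $\eps\ell/4$,
except with probability $e^{-\eps\ell/24}\le1/n$. Then at most $\eps n/2$
nodes are wrong in $\ell/2$ or more copies. The costs follow from
Fact~\ref{fact:copies} with $K=18k$.
\end{proof}

\section{Regular Graphs with a Sparse Cut}\label{sec:sparse}

In this section $\delta=1/2$ and $\lambda_2\le\lambda_3/\log n$. Then
\eqref{eq:hyp} holds, and
\[
\theta=1-\lambda_2/n,\qquad \gamma=(\lambda_3-2\lambda_2)/n,\qquad
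\eta=2\lambda_2/n,\qquad \rho=\bigO(\lambda_2/\lambda_3).
\]

\subsection{Second moment analysis for sparse cuts}

Let $\mu_u=\bar x+a_0\chi_u/\sqrt n$. This is the average of the initial
values in the community of $u$.

\begin{theorem}\label{thm:sparse}
For $2n\log n/\lambda_3\le t\le n/\lambda_2$ and random initial signs,
\[
\E\|r_t\|^2=\bigO(\lambda_2/\lambda_3)\qquad\text{and}\qquad
\E\|\bx^{(t)}-\mu\|^2\le2(\lambda_2t/n)^2+\bigO(\lambda_2/\lambda_3).
\]
\end{theorem}

Here $\bx^{(t)}-\mu=\by^{(t)}+\bz^{(t)}-\by^{(0)}$. For
$3n\log n/\lambda_3\le t\le n/(4\lambda_2)$ the second bound is at most
$\big(\frac12+\bigO(1/\log n)\big)\lambda_2t/n\le3\lambda_2t/n$, which is
\cite[Theorem~4.1]{BCM}.

\begin{proof}
In this range $\eta t/n\le2/n$ and $ne^{-\gamma t}\le e^4/n$, while
$1/n=\bigO(\lambda_2/\lambda_3)$. So the first bound is
Lemma~\ref{lem:moment}, averaged over the start. By \eqref{eq:state} and
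$1-\theta^t\le\lambda_2t/n$, for every $t$,
\begin{equation}\label{eq:mu}
\big(x_u^{(t)}-\mu_u\big)^2\le2r_t(u)^2+2(\lambda_2t/n)^2\,a_0^2/n .
\end{equation}
Summing over $u$ gives the second bound.
\end{proof}

\subsection{The \Sign\ protocol}

\begin{framed}
\noindent$\Sign(T,\ell)$, for a node $u$
\begin{description}
\item[Update:] Run $\ell$ copies of $\Avg(1/2)$, with independent initial
signs.
\item[Labeling:] The $j$-th bit of the label is $\sgn(x_u)$ in copy $j$, after
the $T$-th activation of $u$ in that copy.
\end{description}
\end{framed}

\begin{theorem}[Community-sensitive labeling]\label{thm:sign}
There is an absolute constant $c$ with the following property. Let
$0<\eps<1/24$ and $\lambda_2\le\eps^4\lambda_3^2/(c\log n)$, and set
$T=\lceil8\lambda_3^{-1}\log n\rceil$ and
$\ell=\lceil10\eps^{-1}\log n\rceil$. Then w.h.p.\ $\Sign(T,\ell)$ produces an
$(\eps,4\eps,1/6)$-community-sensitive labeling within
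$\bigO(n\ell\log n/\lambda_3)$ rounds and with $\bigO(\ell\log n/\lambda_3)$
activations per node.
\end{theorem}

This contains \cite[Theorem~4.3]{BCM}, which has $\log^2n$ in the hypothesis
and discards $6\eps n$ nodes. The condition $\eps<1/24$ only says that
$c_1<c_2$.

\subsubsection*{Proof of Theorem~\ref{thm:sign}}

Let $H=\lambda_2\log n/\lambda_3^2\le\eps^4/c$. Then $\lambda_2T=\bigO(H)$, so
for large $c$ Theorem~\ref{thm:sparse} applies to all $t\in J_T$. Also
$T\ge7\log n$, and $\eps\ge n^{-1/4}$ because $\lambda_2\ge2/n$.

\medskip\noindent\emph{1. One copy.}
Put $s_u=t_u(T)$ and
$D_u=\E\big[(x_u^{(s_u)}-\mu_u)^2\,\ind\{s_u\in J_T\}\big]$. By \eqref{eq:mu}
and Lemma~\ref{lem:clock}(ii) with $I=\{T\}$,
\[
\sum_uD_u\le8T\cdot\bigO(\lambda_2/\lambda_3)+8(\lambda_2T)^2
=\bigO(H)\le\eps^4/16
\]
for large $c$. Discard the nodes with $D_u>\eps^3/(16n)$; there are at most
$\eps n$ of them. If a remaining node has
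$\sgn(x_u^{(s_u)})\ne\sgn(\mu_u)$, then $|x_u^{(s_u)}-\mu_u|\ge|\mu_u|$. So
either $s_u\notin J_T$, or $\mu_u^2\le\eps^2/(8n)$, or the random variable
that defines $D_u$ exceeds $\eps^2/(8n)$. By Lemma~\ref{lem:clock}(i),
Fact~\ref{fact:small} for $n/2$ signs, and Markov's inequality, this has
probability at most
\[
2e^{-T/6}+\big(\eps/4+\sqrt{2/n}\big)+\eps/2\le\eps .
\]

\noindent\emph{2. All copies.}
For $i=1,2$, let $h_i$ be the string of the signs of the initial averages of
$V_i$ in the $\ell$ copies. The copies are independent
(Fact~\ref{fact:copies}). By Fact~\ref{fact:chernoff}, the label of a
remaining node of $V_i$ is within distance $2\eps\ell$ of $h_i$, except with
probability $e^{-\eps\ell/3}\le n^{-3}$.

The two averages in a copy are independent and symmetric, and each vanishes
with probability at most $\sqrt{2/n}$. So their signs differ with probability
at least $4/9$. Hence $h_1$ and $h_2$ are at distance at least $\ell/3$,
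except with probability $e^{-\ell/72}\le n^{-3}$. A union bound and the
triangle inequality give distance at most $4\eps\ell$ within a community and
at least $\ell/3-4\eps\ell\ge\ell/6$ across. The costs follow from
Fact~\ref{fact:copies} with $K=T$. \qed

\begin{thebibliography}{BCPR19}

\bibitem[AL12]{AL}
D.~Aldous and D.~Lanoue.
A lecture on the averaging process.
\emph{Probability Surveys}, 9:90--102, 2012.

\bibitem[BCM$^+$18]{BCM}
L.~Becchetti, A.~Clementi, P.~Manurangsi, E.~Natale, F.~Pasquale,
P.~Raghavendra, and L.~Trevisan.
Average whenever you meet: Opportunistic protocols for community detection.
In \emph{Proc.\ ESA 2018}, LIPIcs 112, pages 7:1--7:13.
Full version: arXiv:1703.05045.

\bibitem[BCN$^+$17]{BCN}
L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale, and L.~Trevisan.
Find your place: Simple distributed algorithms for community detection.
In \emph{Proc.\ SODA 2017}, pages 940--959.

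\bibitem[BCPR19]{BCPR}
L.~Becchetti, E.~Cruciani, F.~Pasquale, and S.~Rizzo.
Step-by-step community detection in volume-regular graphs.
arXiv:1907.07149, 2019.

\bibitem[BGPS06]{BGPS}
S.~Boyd, A.~Ghosh, B.~Prabhakar, and D.~Shah.
Randomized gossip algorithms.
\emph{IEEE Transactions on Information Theory}, 52(6):2508--2530, 2006.

\bibitem[DP09]{DP}
D.~P. Dubhashi and A.~Panconesi.
\emph{Concentration of Measure for the Analysis of Randomized Algorithms}.
Cambridge University Press, 2009.

\bibitem[JMB05]{JMB}
M.~Jelasity, A.~Montresor, and O.~Babaoglu.
Gossip-based aggregation in large dynamic networks.
\emph{ACM Transactions on Computer Systems}, 23(3):219--252, 2005.

\bibitem[MMM18]{MMM}
F.~Mallmann-Trenn, C.~Musco, and C.~Musco.
Eigenvector computation and community detection in asynchronous gossip models.
arXiv:1804.08548, 2018.

\bibitem[Wol82]{Wol}
R.~W. Wolff.
Poisson arrivals see time averages.
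\emph{Operations Research}, 30(2):223--231, 1982.

\bibitem[XJ22]{XJ}
Y.~Xing and K.~H. Johansson.
Transient behavior of gossip opinion dynamics with community structure.
arXiv:2205.14784, 2022.

\end{thebibliography}

\appendix
\section{Tools from probability}

\begin{fact}[Chernoff bounds~\cite{DP}]\label{fact:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$. If
$\E X\le M$, then $\P(X\ge2M)\le e^{-M/3}$. If $\E X\ge M$ and $0<\beta<1$,
then $\P\big(X\le(1-\beta)M\big)\le e^{-\beta^2M/2}$.
\end{fact}

\begin{fact}[Sums of signs]\label{fact:small}
If $S$ is a sum of $N$ independent uniform signs and $\alpha\ge0$, then
$\P(|S|\le\alpha\sqrt N)\le\alpha+N^{-1/2}$.
\end{fact}

\begin{proof}
At most $\alpha\sqrt N+1$ values of $S$ are in question, and each has
probability at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le N^{-1/2}$.
\end{proof}

\begin{fact}[Parallel copies]\label{fact:copies}
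When $\ell\le n$ copies of a protocol are run, they see independent sequences
of independent uniform edges. If $K\ge3\log n$, then w.h.p., in the first
$4n\ell K$ rounds, every node is active at least $K$ times in every copy and
at most $16\ell K$ times in total.
\end{fact}

\begin{proof}
Almost surely every index is chosen infinitely often. Given the indices, the
edges are independent and uniform, which proves the first claim. In $4n\ell K$
rounds, a node is active in a given copy $8K$ times on average, and $8\ell K$
times on average in total. By Fact~\ref{fact:chernoff}, each of the required
bounds fails with probability at most $e^{-K}\le n^{-3}$, and there are at
most $2n^2$ of them.
\end{proof}

\end{document}
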